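\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\newcommand{\bmu}{{\boldsymbol\mu}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\TrFl}{TrFl}
\DeclareMathOperator{\FlDr}{FlDr}
\DeclareMathOperator{\Fl}{Fl}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
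\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\title{Tropical geometry of flag positroids, one rank at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boretsky, Eur and Williams proved that, for consecutive ranks, the nonnegative tropical flag variety is the nonnegative flag Dressian, and that its points are the weights inducing subdivisions into flag positroid polytopes. We give a short proof which needs only basic matroid theory and linear algebra. The main step shows that every nonnegative realization of one constituent extends to the next constituent. The new row is found by solving a triangular linear system, and the three-term incidence relations force all the remaining minors to be correct. The earlier theorems on the Grassmannian, on the complete flag variety, and on positively oriented matroids are recovered as special cases and are not used.
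\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A solution of the tropical Pl\"ucker relations need not come from a linear space, but a \emph{positive} solution always does. This was shown for the Grassmannian in \cite{SW21,AHLS} and for the complete flag variety in \cite{Bor,JLLO}. In both settings the positive solutions also have a polyhedral meaning: they are the weights that cut a polytope into (flag) positroid polytopes \cite{LPW,AHLS,JLLO}. Boretsky, Eur and Williams \cite{BEW} brought these results together in one theorem on flags of consecutive ranks. The purpose of this paper is to prove their theorem directly.

\medskip
Throughout, $1\le a\le b\le n$ and $\br=(a,a+1,\dots,b)$. For $B\subseteq[n]$ put $\be_B=\sum_{i\in B}\be_i\in\RR^n$. For a nonempty family $\B\subseteq\binom{[n]}{r}$, let $P(\B)$ be the convex hull of $\{\be_B:B\in\B\}$. We identify a matroid with its set of bases. By \cite{GGMS87}, $\B$ is a matroid exactly when each edge of $P(\B)$ is parallel to a \emph{root} $\be_i-\be_j$.

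\begin{defn}
A \emph{flag vector} is a sum $\be_{B_a}+\dots+\be_{B_b}$ with $B_a\subset\dots\subset B_b$ and $|B_r|=r$. Matroids $M_a,\dots,M_b$ on $[n]$ of ranks $\br$ form a \emph{flag matroid} if every vertex of $P(M_a)+\dots+P(M_b)$ is a flag vector.\footnote{This is the usual notion \cite{BGW03}. In \cite{BEW} it is phrased by asking that the vertices be equidistant from the origin. We take the common distance to be the length of a flag vector, which gives the same condition; see the proof of Lemma~\ref{lem:constituents}.} For instance, the matroids of a flag of subspaces $V_a\subset\dots\subset V_b$ form a flag matroid. If the $V_r$ are real and each has a nonnegative Pl\"ucker vector, we call it a \emph{flag positroid}, and we call the Minkowski sum a \emph{flag positroid polytope}.
\end{defn}

Let $\TT=\RR\cup\{\infty\}$, and let $\PP(\TT^m)$ be $\TT^m\setminus\{(\infty,\dots,\infty)\}$ modulo addition of real constants. Given $\bmu=(\mu_a,\dots,\mu_b)\in\prod_{r=a}^b\PP\big(\TT^{\binom{[n]}{r}}\big)$, we fix representatives and write $\mu(B)$ for $\mu_{|B|}(B)$. The \emph{support} $\underline{\mu_r}$ consists of the $r$-sets $B$ with $\mu(B)<\infty$. We put $\underline\bmu=(\underline{\mu_a},\dots,\underline{\mu_b})$ and $P(\underline\bmu)=\sum_rP(\underline{\mu_r})$.

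\begin{mainthm}[{\cite[Theorem A]{BEW}}]\label{thm:main}
For $\bmu\in\prod_{r=a}^b\PP\big(\TT^{\binom{[n]}{r}}\big)$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item\label{A} $\bmu$ lies in the nonnegative tropical flag variety $\TrFl^{\ge0}_{\br;n}$.
\item\label{B} $\bmu$ lies in the nonnegative flag Dressian $\FlDr^{\ge0}_{\br;n}$.
\item\label{C} All faces of the coherent subdivision $\D_\bmu$ of $P(\underline\bmu)$ are flag positroid polytopes of ranks $\br$.
\item\label{D} All faces of $\D_\bmu$ of dimension at most $2$ are flag positroid polytopes of ranks $\br$.
\item\label{E} $\underline\bmu$ is a flag matroid; $\bmu$ satisfies the three-term positive-tropical incidence relations if $a<b$, and the three-term positive-tropical Grassmann--Pl\"ucker relations if $a=b$; and either every $\underline{\mu_r}$ is a uniform matroid, or $\mu_c\in\Dr^{\ge0}_{c;n}$ for some $c$.
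\end{enumerate}
\end{mainthm}

The terms in \ref{A}, \ref{B} and \ref{E} are defined in Section~\ref{sec:tropback}, and $\D_\bmu$ is defined in Definition~\ref{def:subdiv}. As in \cite{BEZ21,Ola}, $\D_\bmu$ is the coherent \emph{mixed} subdivision. The wording of \cite[Definition 5.1]{BEW} assigns heights only to the vertices of $P(\underline\bmu)$. Read literally, it makes \ref{C}$\implies$\ref{B} fail for some supports (Example~\ref{eg:vertex}). We show that the two subdivisions agree on $\FlDr^{\ge0}_{\br;n}$, and that the theorem holds for both when $a=b$ or the support is uniform (Proposition~\ref{prop:vertex}).

Our proof passes through one more condition:
\begin{enumerate}[label=(\alph*),start=6]
\item\label{F} $\underline\bmu$ is a flag matroid, $\bmu$ satisfies the three-term positive-tropical incidence relations, and some $\mu_c$ satisfies the three-term positive-tropical Grassmann--Pl\"ucker relations.
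\end{enumerate}
We prove \ref{F}$\implies$\ref{A}$\implies$\ref{B}$\implies$\ref{E}$\implies$\ref{F} in Section~\ref{pf:1}, and \ref{F}$\implies$\ref{C}$\implies$\ref{D}$\implies$\ref{F} in Section~\ref{pf:2}.

\medskip
Both cycles rest on the next statement. Here $\Gamma$ is a subgroup of $\RR$. A \emph{nonnegative realization} of $\mu_r$ is a subspace, over an ordered field with value group $\Gamma$, whose Pl\"ucker coordinates are nonnegative and have valuations $\mu_r$ (Definition~\ref{def:realize}).

\begin{mainthm}\label{thm:extend}
Let $0\le r<n$. Suppose that $\mu_r$ and $\mu_{r+1}$ have coordinates in $\Gamma\cup\{\infty\}$ and satisfy the three-term positive-tropical incidence relations.
\begin{enumerate}
\item If each member of $\underline{\mu_{r+1}}$ contains a member of $\underline{\mu_r}$, then every nonnegative realization of $\mu_r$ is contained in a nonnegative realization of $\mu_{r+1}$.
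\item If each member of $\underline{\mu_r}$ is contained in a member of $\underline{\mu_{r+1}}$, then every nonnegative realization of $\mu_{r+1}$ contains a nonnegative realization of $\mu_r$.
\end{enumerate}
\end{mainthm}

Since \emph{every} realization extends, a flag can be built one rank at a time without revising earlier choices, and each step is a linear problem. The same induction, started from the zero subspace, handles the Grassmannian. The case $\Gamma=\{0\}$ gives the realizability of positively oriented matroids \cite{ARW17} and of positively oriented flag matroids of consecutive ranks \cite[Corollary 1.5]{BEW}.

\medskip
The proof in \cite{BEW} completes $\bmu$ to a full flag, using the Grassmannian case \cite[Theorem 9.2]{AHLS} and the Marsh--Rietsch parametrization \cite{MR04}, and then applies the main theorem of \cite{Bor}. It also relies on matroids over hyperfields \cite{BB19,JL} and on the subdivision theorem of \cite{BEZ21}. We use none of these results.

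Several of our ideas do have precedents. The closest is Boretsky's \cite{Bor}: he singles out ``extremal'' Pl\"ucker coordinates of a complete flag and recovers the others from three-term incidence relations. Our sets $Gk$ in Section~\ref{sec:extend} play the same role for two adjacent ranks. The difference is that we fix a realization of the lower rank, so that one induction on basis exchanges proves existence and positivity together, with no parametrization of cells. For uniform matroids this induction is the classical lemma of Fekete \cite{FP12}, which Bloch and Karp \cite{BK} use in their study of consecutive ranks. Lowering the rank by a contraction at the end of the ground set appears in \cite[\S2]{BK} and \cite[\S7]{BEW}. Rizer and Yip \cite{RY} build flag positroids rank by rank using pipe dreams. Detecting a three-term relation on a small face is the method of \cite{LPW,JLLO,BEW}; see \cite{Ola} for arbitrary ranks.

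\medskip
Section~\ref{sec:background} collects definitions. Section~\ref{sec:trop} proves Theorem~\ref{thm:extend} and the tropical part of Theorem~\ref{thm:main}. Section~\ref{sec:subdiv} proves the polyhedral part.

\section{Background on flag matroids and tropical geometry}\label{sec:background}

\subsection{Background on flag matroids}

We write $Sij$ for $S\cup\{i,j\}$, and we use the language of circuits and spans as in \cite{Oxl11}.

\begin{lem}\label{lem:constituents}
Let $\B_r\subseteq\binom{[n]}{r}$ be nonempty for $a\le r\le b$, and suppose that every vertex of $Q=\sum_rP(\B_r)$ is a flag vector. Then $Q$ determines the families $\B_r$, and each member of each family belongs to a chain $B_a\subset\dots\subset B_b$ with $B_r\in\B_r$ for all $r$.
\end{lem}

\begin{proof}
Each vertex of $Q$ has the form $z=\sum_r\be_{B_r}$ with $B_r\in\B_r$. Every member of every family occurs in this way, because it gives a vertex of a summand. We have
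\[
\|z\|^2=\sum_{r,s}|B_r\cap B_s|\le\sum_{r,s}\min(r,s),
\]
with equality exactly when the $B_r$ are nested. Flag vectors attain equality. So the $B_r$ are nested, and $B_r=\{j:z_j>b-r\}$.
\end{proof}

\subsection{Background on tropical geometry}\label{sec:tropback}

For $r\le s<n$ in $\br$, $I\in\binom{[n]}{r-1}$ and $J\in\binom{[n]}{s+1}$, the \emph{Pl\"ucker relation}
\[
f_{I,J}=\sum_{j\in J\setminus I}(-1)^{|\{k\in J:\,k<j\}|+|\{i\in I:\,i>j\}|}\,x_{Ij}\,x_{J\setminus j}
\]
vanishes on the flag variety $\Fl_{\br;n}$ over any field \cite[\S9.1]{Ful97}. Let $\mathscr P_{\br;n}$ be the set of these polynomials.

Write a real multihomogeneous polynomial as $f=f_+-f_-$ by separating its positive and negative terms. We say that $\bmu$ satisfies the \emph{positive-tropical relation} of $f$ if
\[
\Trop(f_+)(\bmu)=\Trop(f_-)(\bmu),
\]
where $\Trop$ discards coefficients and replaces sums and products by minima and sums. This is a closed condition. For the three-term Pl\"ucker relations it reads
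\begin{align}
\mu(Sj)+\mu(Sik)&=\min\{\mu(Si)+\mu(Sjk),\ \mu(Sk)+\mu(Sij)\},\label{eq:I}\\
\mu(Sik)+\mu(Sj\ell)&=\min\{\mu(Sij)+\mu(Sk\ell),\ \mu(Si\ell)+\mu(Sjk)\},\label{eq:G}
\end{align}
where $i<j<k$, respectively $i<j<k<\ell$, lie outside $S$. These are the three-term positive-tropical \emph{incidence} and \emph{Grassmann--Pl\"ucker} relations. They are imposed whenever the ranks involved are present.

Let $\C$ be the field of complex Puiseux series, and let $\C_{\ge0}$ consist of $0$ and the series with positive real leading coefficient.

\begin{defn}
The \emph{nonnegative flag Dressian} $\FlDr^{\ge0}_{\br;n}$ is the set of $\bmu$ satisfying the positive-tropical relation of every $f\in\mathscr P_{\br;n}$. For $\br=(c)$ it is denoted $\Dr^{\ge0}_{c;n}$. The \emph{nonnegative tropical flag variety} $\TrFl^{\ge0}_{\br;n}$ is the closure of the set of points $\val(p)$, where $p\in\Fl_{\br;n}(\C)$ has all its Pl\"ucker coordinates in $\C_{\ge0}$.
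\end{defn}

For a subgroup $\Gamma\subseteq\RR$, let $K_\Gamma$ be the fraction field of the ring of finite sums $\sum_{\gamma\in\Gamma}c_\gamma t^\gamma$ with real coefficients. A nonzero $u\in K_\Gamma$ has a lowest-order term $ct^\gamma$. We set $\val u=\gamma$, and declare $u>0$ if $c>0$. We also set $\val 0=\infty$ and $t^\infty=0$. Thus $K_{\{0\}}=\RR$, and $K_\QQ$ is a subfield of $\C$ whose nonnegative elements lie in $\C_{\ge0}$. In $K_\Gamma$, as in $\C$, leading terms of nonnegative elements cannot cancel:
\begin{equation}\label{eq:nocancel}
u,u'\ge0\quad\implies\quad u+u'\ge0\ \text{ and }\ \val(u+u')=\min\{\val u,\val u'\}.
\end{equation}

\begin{defn}\label{def:realize}
Let $\mu_r$ have coordinates in $\Gamma\cup\{\infty\}$, not all $\infty$. A \emph{nonnegative realization} of $\mu_r$ is an $r$-dimensional subspace of $K_\Gamma^n$ having a Pl\"ucker vector $x$ with $x_B\ge0$ and $\val x_B=\mu(B)$ for all $B\in\binom{[n]}{r}$.
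\end{defn}

\section{The nonnegative tropicalization}\label{sec:trop}

\subsection{Extending a realization}\label{sec:extend}

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
(1) Let $V$ be a nonnegative realization of $\mu_r$, with Pl\"ucker vector $x$ as above and matroid $M=\underline{\mu_r}$. For $v\in K_\Gamma^n$ put $y=x\wedge v$, so that $y_J=\sum_{j\in J}\pm x_{J\setminus j}v_j$. Either $y=0$ or $y$ is a Pl\"ucker vector of $V+K_\Gamma v$. In both cases
\begin{equation}\label{eq:real}
x_{Sj}\,y_{Sik}=x_{Si}\,y_{Sjk}+x_{Sk}\,y_{Sij}\qquad\text{for $i<j<k$ outside $S$.}
\end{equation}
Call an $(r+1)$-set $J$ \emph{good} if $y_J\ge0$ and $\val y_J=\mu(J)$. We must find $v$ for which every $J$ is good.

If $J$ contains no basis of $M$, then $y_J=0$ and $\mu(J)=\infty$, so $J$ is good. Otherwise $J$ contains a unique circuit $C(J)$, and $x_{J\setminus j}\ne0$ exactly for $j\in C(J)$. Call $\max C(J)$ the \emph{level} of $J$. If $J$ has level $k$, then $y_J$ depends only on $v_1,\dots,v_k$, and the coefficient of $v_k$ is nonzero.

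We choose $v_1,\dots,v_n$ in turn. Suppose that $v_1,\dots,v_{k-1}$ make all sets of level less than $k$ good. The sets of level $k$ are the sets $Bk$ with $B$ in
\[
\mathcal A=\{B\text{ a basis of }M:\ k\notin B\text{ and }B\cap[k-1]\text{ spans }k\}.
\]
If $\mathcal A$ is empty, take $v_k=0$. Otherwise order $[n]\setminus k$ by
\[
k-1\prec k-2\prec\dots\prec1\prec k+1\prec k+2\prec\dots\prec n,
\]
and let $G$ be the set of elements not spanned by their $\prec$-predecessors. Since $[k-1]$ spans $k$, we have $G\in\mathcal A$. Choose $v_k$ so that $y_{Gk}=t^{\mu(Gk)}$. Then $Gk$ is good.

We show that $Bk$ is good for every $B\in\mathcal A$, by induction on the sum of the $\prec$-positions of the elements of $B$. Let $B\ne G$, pick $j\in G\setminus B$, and let $i$ be the $\prec$-last element of the circuit $C(Bj)$. As $j$ is not spanned by its predecessors, $j\prec i$. Put $S=B\setminus i$. Then $Si=B$ and $Sj$ are bases, so $x_{Si}$ and $x_{Sj}$ are positive. We compare \eqref{eq:real} with \eqref{eq:I} for $S$ and the triple $\{i,j,k\}$.

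\emph{Case 1: $i<k$.} Then $i<j<k$ and $C(Sij)\subseteq[k-1]$. So $Sij$ has level less than $k$ and is good. Moreover $Sj\cap[k-1]$ spans $i$, hence spans $B\cap[k-1]$, hence spans $k$. Thus $Sj\in\mathcal A$, and $Sjk$ is good by induction. Both terms on the right of \eqref{eq:real} are therefore nonnegative, and by \eqref{eq:nocancel} the valuation of their sum is the right side of \eqref{eq:I}. Dividing by $x_{Sj}$ shows that $Sik=Bk$ is good.

\emph{Case 2: $i>k$.} Then $S$ contains $B\cap[k-1]$. So $Sj\in\mathcal A$, and $Sjk$ is good by induction. Also $S$ spans $k$, so $x_{Sk}=0$ and $\mu(Sk)=\infty$. If $k<j<i$, the two relations become
\[
x_{Sj}\,y_{Sik}=x_{Si}\,y_{Sjk},\qquad\mu(Sj)+\mu(Sik)=\mu(Si)+\mu(Sjk),
\]
and $Sik$ is good. If $j<k<i$, they become
\[
0=x_{Sj}\,y_{Sik}+x_{Si}\,y_{Sjk},\qquad\infty=\min\{\mu(Sj)+\mu(Sik),\ \mu(Si)+\mu(Sjk)\}.
\]
The second gives $\mu(Sik)=\mu(Sjk)=\infty$. Hence $y_{Sjk}=0$, and the first gives $y_{Sik}=0$. Again $Sik$ is good.

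(2) Let $V^\perp$ be the orthogonal complement of $V$ for the form $\sum_i(-1)^iu_iv_i$. If $x$ is a Pl\"ucker vector of $V$, then $(x_{[n]\setminus I})_I$ is a Pl\"ucker vector of $V^\perp$. This is Jacobi's identity for complementary minors, valid over any field; see \cite[Lemma 1.11]{Kar17}. Put $\mu^\perp(I)=\mu([n]\setminus I)$. The relation \eqref{eq:I} for $\mu$ and $S$ is the relation \eqref{eq:I} for $\mu^\perp$ and $[n]\setminus Sijk$. Now apply (1) to $\mu^\perp$ and take complements.
\end{proof}

\begin{eg}
If $M$ is uniform, then $Gk$ is the interval $\{k-r,\dots,k\}$ and only Case 1 occurs. The proof then says that the minors on intervals may be prescribed freely and determine the other minors without subtraction, as in Fekete's lemma. If instead $x=(1,0,1)$ and $k=2$, then $G=\{1\}$, and $B=\{3\}$ falls under the last part of Case 2. This forces $y_{12}=y_{23}=0$, which is the obstruction in \cite[Example 4.4]{BEW}.
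\end{eg}

Theorem~\ref{thm:extend} also produces the first subspace of the flag.

\begin{prop}\label{prop:grass}
Suppose that $\mu_r$ has coordinates in $\Gamma\cup\{\infty\}$, that its support $M$ is a matroid, and that it satisfies \eqref{eq:G}. Then $\mu_r$ has a nonnegative realization.
\end{prop}

\begin{proof}
We induct on $r$. For $r=0$ take the zero subspace. For $r\ge1$, let $\ell$ be the largest element that is not a loop of $M$, and define $\mu_{r-1}$ by
\[
\mu(I)=\begin{cases}\mu(I\ell)&\text{if }\ell\notin I,\\ \infty&\text{if }\ell\in I.\end{cases}
\]
Its support is the matroid $M/\ell$, with $\ell$ restored as a loop. Each relation \eqref{eq:G} for $\mu_{r-1}$ either involves $\ell$ and reads $\infty=\infty$, or is a relation \eqref{eq:G} for $\mu_r$. By induction, $\mu_{r-1}$ has a nonnegative realization.

It remains to check the hypotheses of Theorem~\ref{thm:extend}(1). Given a basis $J$ of $M$, extend $\{\ell\}$ to a basis inside $J\cup\{\ell\}$. This shows that $J$ contains a member of $\underline{\mu_{r-1}}$. Next consider \eqref{eq:I} for $S$ and $i<j<k$. If $\ell\in S$, or if $k>\ell$ so that $k$ is a loop, all three terms are $\infty$. If $k=\ell$, both sides equal $\mu(Si\ell)+\mu(Sj\ell)$. If $k<\ell$ and $\ell\notin S$, the relation is \eqref{eq:G} for $\mu_r$, $S$ and $i<j<k<\ell$.
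\end{proof}

\begin{cor}\label{cor:realize}
If $\bmu$ satisfies \ref{F} and has coordinates in $\Gamma\cup\{\infty\}$, then there is a flag $V_a\subset\dots\subset V_b$ in $K_\Gamma^n$ such that each $V_r$ is a nonnegative realization of $\mu_r$.
\end{cor}

\begin{proof}
Realize $\mu_c$ by Proposition~\ref{prop:grass}. Then go up by Theorem~\ref{thm:extend}(1) and down by Theorem~\ref{thm:extend}(2). The conditions on the supports hold by Lemma~\ref{lem:constituents}.
\end{proof}

\subsection{Equivalence of (a), (b), (e) and (f)}\label{pf:1}

\begin{proof}[Proof of \ref{F}$\implies$\ref{A}]
The points with support $\underline\bmu$ that satisfy \ref{F} form a finite union of rational polyhedral cones. So $\bmu$ is a limit of such points with coordinates in $\QQ\cup\{\infty\}$. Each of these lies in the closed set $\TrFl^{\ge0}_{\br;n}$, by Corollary~\ref{cor:realize} with $\Gamma=\QQ$.
\end{proof}

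\begin{proof}[Proof of \ref{A}$\implies$\ref{B}]
Let $f$ be a real multihomogeneous polynomial in the ideal generated by $\mathscr P_{\br;n}$, and let $p\in\Fl_{\br;n}(\C)$ have coordinates in $\C_{\ge0}$. Then $f_+(p)=f_-(p)$. By \eqref{eq:nocancel}, $\val(p)$ satisfies the positive-tropical relation of $f$. This condition passes to the closure.
\end{proof}

\begin{rem}
One can also define $\TrFl^{\ge0}_{\br;n}$ by the positive-tropical relations of the whole ideal \cite{SW05,BEW}. The proof just given places that set between the sets in \ref{A} and \ref{B}, so Theorem~\ref{thm:main} holds for this definition too.
\end{rem}

\begin{proof}[Proof of \ref{B}$\implies$\ref{E}]
Only the claim that $\underline\bmu$ is a flag matroid needs proof. Let $A\in\underline{\mu_r}$ and $B\in\underline{\mu_s}$ with $r\le s$, and let $i\in A\setminus B$. The term of $f_{A\setminus i,\,Bi}$ indexed by $i$ is finite at $\bmu$, so a second term is finite. (This is also true when the polynomial consists of two cancelling terms.) Hence there is $j\in B\setminus A$ with
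\[
(A\setminus i)\cup j\in\underline{\mu_r}\qquad\text{and}\qquad(B\setminus j)\cup i\in\underline{\mu_s}.
\]
For $r=s$ this shows that $\underline{\mu_r}$ is a matroid. Now suppose that $A$ and $B$ are the unique minimizers of a linear functional $w$ on their respective supports. An exchange as above would give both $w_j>w_i$ and $w_i>w_j$, so $A\subseteq B$. Thus every vertex of $P(\underline\bmu)$ is a flag vector.
\end{proof}

\begin{proof}[Proof of \ref{E}$\implies$\ref{F}]
This is immediate unless $a<b$ and the support is uniform. In that case we verify \eqref{eq:G} for $\mu_{a+1}$, with the normalization used in \cite[\S3]{JLLO}. Fix $S$ of size $a-1$ and $i<j<k<\ell$ outside $S$, and put $d_{pq}=\mu(Spq)-\mu(Sp)-\mu(Sq)$. Then \eqref{eq:I} says that $d_{pq}=\min\{d_{pm},d_{mq}\}$ for $p<m<q$. Therefore
\begin{align*}
d_{ik}+d_{j\ell}&=\min\{d_{ij},d_{jk}\}+\min\{d_{jk},d_{k\ell}\}\\
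&=\min\big\{d_{ij}+d_{k\ell},\ d_{jk}+\min\{d_{ij},d_{jk},d_{k\ell}\}\big\}
=\min\{d_{ij}+d_{k\ell},\ d_{jk}+d_{i\ell}\},
\end{align*}
which is \eqref{eq:G}.
\end{proof}

\section{Subdivisions of flag matroid polytopes}\label{sec:subdiv}

\subsection{The coherent subdivision}

\begin{defn}\label{def:subdiv}
Lift each point $\be_{B_a}+\dots+\be_{B_b}$, where $B_r\in\underline{\mu_r}$, to the height $\mu(B_a)+\dots+\mu(B_b)$. The \emph{coherent subdivision} $\D_\bmu$ of $P(\underline\bmu)$ consists of the projections of the lower faces of the convex hull of the lifted points.
\end{defn}

For $w\in\RR^n$, let $\B_r(w)$ be the family of those $B\in\underline{\mu_r}$ that minimize $\mu(B)+w\cdot\be_B$. The faces of $\D_\bmu$ are then the polytopes
\[
F_w=P(\B_a(w))+\dots+P(\B_b(w)).
\]

\subsection{The proof of (f)$\implies$(c)$\implies$(d)$\implies$(f)}\label{pf:2}

\begin{proof}[Proof of \ref{F}$\implies$\ref{C}]
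Fix $w$. Take the flag of Corollary~\ref{cor:realize} with $\Gamma=\RR$, and multiply the $j$th coordinate by $t^{w_j}$ for each $j$. The resulting subspaces $V_r$ have nonnegative Pl\"ucker coordinates with valuations $\mu(B)+w\cdot\be_B$. Let $O=\{u\in K_\RR:\val u\ge0\}$, and let $\overline V_r\subseteq\RR^n$ be the image of $V_r\cap O^n$ under setting $t=0$. These real subspaces are nested.

Represent $V_r$ by the matrix that has the identity in some set of columns $B\in\B_r(w)$. Its maximal minors are nonnegative, lie in $O$, and have valuation $0$ exactly on $\B_r(w)$. Its entries therefore lie in $O$, and its rows are an $O$-basis of $V_r\cap O^n$. Setting $t=0$ gives a matrix for $\overline V_r$ whose maximal minors are nonnegative with support $\B_r(w)$. So $F_w$ is a flag positroid polytope.
\end{proof}

Condition \ref{D} is a special case of \ref{C}.

\begin{proof}[Proof of \ref{D}$\implies$\ref{F}]
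By \ref{D}, the vertices of $\D_\bmu$ are flag vectors and its edges are parallel to roots. The same then holds for $P(\underline\bmu)$. Every edge of a Minkowski summand is parallel to an edge of the sum, so each $\underline{\mu_r}$ is a matroid, and $\underline\bmu$ is a flag matroid.

We now prove \eqref{eq:I} and \eqref{eq:G} together. Consider a three-term relation
\[
f=\sum_{m=1}^3\pm x_{A_m}x_{A'_m},\qquad|A_m|=r,\quad|A'_m|=s\in\{r,r+1\},
\]
given by $S$ and by $X=\{i,j,k\}$ or $X=\{i,j,k,\ell\}$. The six sets $A_m,A'_m$ are all the sets of size $r$ or $s$ between $S$ and $S\cup X$. The sums $\be_{A_m}+\be_{A'_m}$ all equal $2\be_S+\be_X$. The three differences $\be_{A_m}-\be_{A'_m}\in\RR^X$ are linearly independent: up to sign they are
\[
(1,-1,-1),\ (-1,1,-1),\ (-1,-1,1)\quad\text{or}\quad(1,1,-1,-1),\ (1,-1,1,-1),\ (1,-1,-1,1).
\]

Suppose that $\bmu$ violates the positive-tropical relation of $f$. Then $T=\min_m\{\mu(A_m)+\mu(A'_m)\}$ is finite, and the terms attaining it all have the same sign. Let $\Lambda$ be the set of their indices, so that $1\le|\Lambda|\le2$.

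Choose real numbers $\delta_m$ such that $\mu(A_m)+\delta_m$ and $\mu(A'_m)-\delta_m$ both equal $T/2$ for $m\in\Lambda$, and both exceed $T/2$ for $m\notin\Lambda$. Choose $u\in\RR^X$ with $u\cdot(\be_{A_m}-\be_{A'_m})=2\delta_m$ for all $m$. Then $u\cdot\be_{A_m}=\kappa+\delta_m$ and $u\cdot\be_{A'_m}=\kappa-\delta_m$, where $\kappa=\frac12u\cdot\be_X$. For large $N$, the vector $w=u+N(\be_{[n]\setminus(S\cup X)}-\be_S)$ therefore satisfies
\begin{equation}\label{eq:face}
\B_r(w)\cup\B_s(w)=\{A_m,A'_m:m\in\Lambda\}.
\end{equation}
Thus $P(\B_r(w))+P(\B_s(w))$ is a point, a segment or a parallelogram. Let $L$ be the linear space parallel to its affine span. Add to $w$ a small generic vector of $L^\perp$. This preserves \eqref{eq:face}, and afterwards any two members $B,B'$ of one family $\B_q(w)$ have $\be_B-\be_{B'}\in L$. Hence $\dim F_w\le2$.

By \ref{D} and Lemma~\ref{lem:constituents}, the families $\B_q(w)$ are the supports of the nonnegative Pl\"ucker vectors of a real flag. Evaluate $f$ on that flag. By \eqref{eq:face}, the nonzero terms are exactly those indexed by $\Lambda$. They have the same sign, contradicting $f=0$.
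\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Lifting only the vertices}

Let $\D'_\bmu$ be the subdivision obtained in Definition~\ref{def:subdiv} by lifting only the vertices of $P(\underline\bmu)$. It can carry less information than $\D_\bmu$.

\begin{eg}\label{eg:vertex}
Let $n=3$ and $\br=(1,2)$, with
\[
\mu(1)=\mu(2)=\mu(13)=0,\qquad\mu(23)=1,\qquad\mu(3)=\mu(12)=\infty.
\]
The support is the flag positroid of the matrix $\left[\begin{smallmatrix}1&1&0\\0&0&1\end{smallmatrix}\right]$, and $P(\underline\bmu)$ is the segment from $(2,0,1)$ to $(0,2,1)$. So $\D'_\bmu$ is trivial, and all its faces are flag positroid polytopes. Yet \eqref{eq:I} fails, as it reads $0=1$. The subdivision $\D_\bmu$ detects this: it has the vertex $(1,1,1)$, which is not a flag vector.
\end{eg}

Part (1) below is known; see \cite[Theorem 4.4.2]{BEZ21} and \cite[Theorem 4.5]{BDK}. The hexagon argument in (2) follows \cite[\S4]{JLLO}.

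\begin{prop}\label{prop:vertex}
\leavevmode
\begin{enumerate}
\item If $\bmu$ satisfies the conditions of Theorem~\ref{thm:main}, then $\D'_\bmu=\D_\bmu$.
\item If $a=b$, or if $\underline\bmu$ consists of uniform matroids, then Theorem~\ref{thm:main} also holds with $\D'_\bmu$ in place of $\D_\bmu$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \ref{C}, the vertices of $\D_\bmu$ are flag vectors. These have maximal length in $P(\underline\bmu)$, so they are vertices of $P(\underline\bmu)$. Omitting the other lifted points does not change the lower hull.

(2) For $a=b$ the two subdivisions coincide. Let $a<b$, let the support be uniform, and assume \ref{D} for $\D'_\bmu$. By (1) and \ref{E}, it suffices to prove \eqref{eq:I} for each $S$ and $X=\{i<j<k\}$. For $p\in X$ put $T_p=\mu(Sp)+\mu(S\cup(X\setminus p))$.

Fix a maximal chain of subsets through $S$ and $S\cup X$, and vary its two members between these sets. This gives a hexagonal face of $P(\underline\bmu)$ with vertices $z_{pq}=z+\be_p-\be_q$, for distinct $p,q\in X$. Up to a constant, the height of $z_{pq}$ is $T_q+\mu(Sp)-\mu(Sq)$. After subtracting an affine function, it is $T_q$.

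The only diagonals parallel to roots are the three long ones, and any two of them cross. So for some labelling $X=\{p,q,m\}$, the trapezoid with vertices $z_{pq},z_{qp},z_{mp},z_{mq}$ lies in a single cell. From $z_{pq}-z_{qp}=2(z_{mq}-z_{mp})$ we get $T_q-T_p=2(T_q-T_p)$, so $T_p=T_q$. This cell is then horizontal, whence $T_m\ge T_p$. If $T_m=T_p$, then \eqref{eq:I} holds. Otherwise the cell is the trapezoid itself. On a nonnegative flag realizing it, the three-term relation has exactly two nonzero terms, indexed by $p$ and $q$. These must have opposite signs, so $j\in\{p,q\}$ and \eqref{eq:I} holds.
\end{proof}

\small
\begin{thebibliography}{GGMS87}

\bibitem[ARW17]{ARW17} F.~Ardila, F.~Rinc\'on and L.~Williams, \emph{Positively oriented matroids are realizable}, J. Eur. Math. Soc. 19 (2017).

\bibitem[AHLS]{AHLS} N.~Arkani-Hamed, T.~Lam and M.~Spradlin, \emph{Positive configuration space}, Comm. Math. Phys. 384 (2021).

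\bibitem[BB19]{BB19} M.~Baker and N.~Bowler, \emph{Matroids over partial hyperstructures}, Adv. Math. 343 (2019).

\bibitem[BK]{BK} A.~M.~Bloch and S.~N.~Karp, \emph{On two notions of total positivity for partial flag varieties}, Adv. Math. 414 (2023).

\bibitem[Bor]{Bor} J.~Boretsky, \emph{Totally nonnegative tropical flags and the totally nonnegative flag Dressian}, arXiv:2208.09128.

\bibitem[BDK]{BDK} J.~Boretsky, K.~Dykes and J.~Kamnitzer, \emph{Subdivisions of MV polytopes and permutohedra}, arXiv:2612.09254.

\bibitem[BEW]{BEW} J.~Boretsky, C.~Eur and L.~Williams, \emph{Polyhedral and tropical geometry of flag positroids}, Algebra Number Theory 18 (2024), no.~7; arXiv:2208.09131.

\bibitem[BGW03]{BGW03} A.~V.~Borovik, I.~M.~Gelfand and N.~White, \emph{Coxeter matroids}, Birkh\"auser, 2003.

\bibitem[BEZ21]{BEZ21} M.~Brandt, C.~Eur and L.~Zhang, \emph{Tropical flag varieties}, Adv. Math. 384 (2021).

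\bibitem[FP12]{FP12} M.~Fekete and G.~P\'olya, \emph{\"Uber ein Problem von Laguerre}, Rend. Circ. Mat. Palermo 34 (1912).

\bibitem[Ful97]{Ful97} W.~Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem[GGMS87]{GGMS87} I.~M.~Gelfand, R.~M.~Goresky, R.~D.~MacPherson and V.~V.~Serganova, \emph{Combinatorial geometries, convex polyhedra, and Schubert cells}, Adv. Math. 63 (1987).

\bibitem[JL]{JL} M.~Jarra and O.~Lorscheid, \emph{Flag matroids with coefficients}, arXiv:2204.04658.

\bibitem[JLLO]{JLLO} M.~Joswig, G.~Loho, D.~Luber and J.~A.~Olarte, \emph{Generalized permutahedra and positive flag Dressians}, arXiv:2111.13676.

\bibitem[Kar17]{Kar17} S.~N.~Karp, \emph{Sign variation, the Grassmannian, and total positivity}, J. Combin. Theory Ser. A 145 (2017).

\bibitem[LPW]{LPW} T.~\L ukowski, M.~Parisi and L.~Williams, \emph{The positive tropical Grassmannian, the hypersimplex, and the $m=2$ amplituhedron}, Int. Math. Res. Not. (2023).

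\bibitem[MR04]{MR04} R.~J.~Marsh and K.~Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory 8 (2004).

\bibitem[Ola]{Ola} J.~A.~Olarte, \emph{Positivity for partial tropical flag varieties}, arXiv:2302.10171.

\bibitem[Oxl11]{Oxl11} J.~Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, 2011.

\bibitem[RY]{RY} W.~Rizer and M.~Yip, \emph{Flag positroid pipe dreams}, arXiv:2605.25405.

\bibitem[SW05]{SW05} D.~Speyer and L.~Williams, \emph{The tropical totally positive Grassmannian}, J. Algebraic Combin. 22 (2005).

\bibitem[SW21]{SW21} D.~Speyer and L.~Williams, \emph{The positive Dressian equals the positive tropical Grassmannian}, Trans. Amer. Math. Soc. Ser. B 8 (2021).

\end{thebibliography}

\end{document}
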